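\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[text={6.5in,9.25in},centering]{geometry}
\usepackage{paralist}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{hyp}{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title{Directional limits of pinning intervals in periodic Bernoulli problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Free boundaries in periodic media can be pinned for a whole interval of slopes, and this interval can jump when the normal is orthogonal to a lattice vector. For the one-phase Bernoulli problem in the plane, Feldman proved that its endpoints have one-sided limits at these resonant directions, and the higher-dimensional case was left open. We describe the dependence on the normal in every dimension $d$. Up to an error of order $L^{-1/(4d+5)}$, the pinning interval in the direction $e$ is determined by the signs of $k\cdot e$ for the lattice vectors with $|k|\leq L$, and it can only grow when some of these signs become zero. The estimate is uniform over all directions, whatever their resonances. It shows that limits exist along every analytic arc of directions and that jumps of a given size are confined to finitely many great spheres. We also construct curved pinned fronts and derive a quantitative free boundary condition for limits of advancing and receding solutions.
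\end{abstract}


\section{Introduction}

Interfaces in heterogeneous media often stay at rest until the force acting on them exceeds a threshold. This is called pinning. It is responsible for contact angle hysteresis of drops on patterned surfaces \cite{CM,Raj}, for propagation failure in lattice equations \cite{CMV}, and for static friction in Frenkel--Kontorova chains \cite{Wang}. A basic model for pinned contact lines is the one-phase Bernoulli problem \cite{AC}
\begin{equation}\label{e:fbp}
\Delta u=0 \quad\mbox{in } \{u>0\}, \qquad |\nabla u|=Q(x) \quad\mbox{on } \partial\{u>0\},
\end{equation}
where $u\geq0$ is the height of the drop and the $\Z^d$-periodic function $Q$ describes the substrate.

For each unit vector $e$, the slopes $\alpha$ for which (\ref{e:fbp}) has a solution resembling $\alpha(e\cdot x)_+$ form a closed interval $[Q_*(e),Q^*(e)]$, the \textit{pinning interval} \cite{Feldman}; see \cite{CL,Kim} for earlier work. Its endpoints play the role of the receding and advancing contact angles. They can be discontinuous at \textit{resonant} directions, where $k\cdot e=0$ for some $k\in\Z^d\setminus\{0\}$, and such discontinuities produce facets on macroscopic drops \cite{Feldman,FS}.

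The dependence on $e$ is well understood in two settings. Feldman and Smart \cite{FS} found an explicit formula for a lattice version of (\ref{e:fbp}). For (\ref{e:fbp}) itself and $d=2$, Feldman \cite{Feldman} proved that $Q_*$ and $Q^*$ have left and right limits at rational directions and are continuous at irrational ones. Asymptotics for dilute defects were obtained more recently in \cite{FK}. For general media with $d\geq3$, the results in \cite{Feldman} give semicontinuity of the endpoints and examples of jumps, but leave the existence of limits open. The geometry is richer in this case: the resonant directions fill a dense family of intersecting great spheres, and an arc that approaches one of them may cross infinitely many others on the way.

We will show that only finitely many of these spheres matter at any prescribed accuracy. The hyperplanes $k^\perp$ with $0<|k|\leq L$ cut the unit sphere into cells of various dimensions, and our results are stated in terms of these cells:
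\begin{compactitem}
\item Planar fronts: The pinning interval is constant on each cell up to an error that decays algebraically in $L$. This settles the existence of directional limits in every dimension. We are not aware of such a uniform rate in the literature even for $d=2$.
\item Curved fronts: Slowly curving fronts whose normals stay in the closure of a cell are pinned with the same accuracy. This yields a free boundary condition for limits of extremal solutions, with an error governed by the shortest resonance of the normal.
\end{compactitem}

The planar proofs in \cite{Feldman} bend large pieces of plane-like solutions and patch them together. We also patch, but use pieces of unit size taken from a finite list. Each piece prescribes its neighbors, and the only obstruction to assembling the pieces along a new front comes from closed loops in the list. These loops correspond to lattice vectors of bounded length, and only their signs matter. No regularity of the free boundary is needed. Several ingredients are classical: convolutions over balls \cite{CS}, ordered families of lattice translates \cite{CdlL}, and perturbed test functions \cite{Evans}. The use of monotonicity and the pigeonhole principle to compare nearby rotation numbers goes back to Mather's work on the Peierls barrier \cite{Mather}; see also \cite{MR}, and \cite{Wang} for the depinning force of chains.

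We state our results in \S\ref{s:results}, prove them in \S\ref{s:proofs}, and comment on their limitations in \S\ref{s:discussion}.


\section{Main results}\label{s:results}

Let $d\geq2$. Our only assumption on the medium is the following.

\begin{hyp}\label{h1}
The function $Q:\R^d\to(0,\infty)$ is Lipschitz continuous and $\Z^d$-periodic.
\end{hyp}

We write $Q_{\min}$ and $Q_{\max}$ for the extreme values of $Q$. The constants $c$, $C$, $C_j$, and $L_0$ are positive and depend only on $d$, $Q_{\min}$, $Q_{\max}$, and the Lipschitz constant of $Q$. The values of $c$ and $C$ may change from line to line.

Equation (\ref{e:fbp}) is understood in the viscosity sense, with $C^2$ test functions $\varphi$. Let $u\geq0$ be continuous on an open set.
\begin{compactitem}
\item We call $u$ a \textit{supersolution} if it is superharmonic in $\{u>0\}$, and $|\nabla\varphi(x)|\leq Q(x)$ whenever $\varphi$ touches $u$ from below at a point $x$ with $u(x)=0$.
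\item We call $u$ a \textit{subsolution} if it is subharmonic in $\{u>0\}$, and $|\nabla\varphi(x)|\geq Q(x)$ whenever $x\in\partial\{u>0\}$, $\varphi(x)=0$, $\nabla\varphi(x)\neq0$, and $\varphi_+\geq u$ near $x$.
\end{compactitem}
A function $u$ on $\R^d$ is \textit{plane-like} with slope $\alpha$ and direction $e$ if
\[
\alpha(e\cdot x-A)_+\leq u(x)\leq\alpha(e\cdot x+A)_+
\]
for some $A$. We set
\begin{align*}
Q^*(e)&:=\sup\{\alpha\in[Q_{\min},Q_{\max}]:\ \mbox{there is a plane-like supersolution with slope $\alpha$ and direction $e$}\},\\
Q_*(e)&:=\inf\{\alpha\in[Q_{\min},Q_{\max}]:\ \mbox{there is a plane-like subsolution with slope $\alpha$ and direction $e$}\}.
\end{align*}
The functions $Q_{\min}(e\cdot x)_+$ and $Q_{\max}(e\cdot x)_+$ show that both sets are nonempty. By Perron's method, these numbers are the endpoints of the pinning interval studied in \cite{Feldman}. Our proofs use only the definitions just given.


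\subsection{Planar fronts}

For a unit vector $e$ and $L\geq1$, define the closed convex cone
\[
\mathcal{C}_L(e):=\left\{p\in\R^d:\ k\cdot p\geq0 \mbox{ for all } k\in\Z^d \mbox{ with } |k|\leq L \mbox{ and } k\cdot e\geq0\right\}.
\]
Its unit vectors form the closure of the cell that contains $e$. Note that $\mathcal{C}_L(e)\subset k^\perp$ if $|k|\leq L$ and $k\cdot e=0$. Throughout, we set
\[
\gamma:=\frac{1}{4d+5}.
\]

\begin{thm}\label{t1}
Under Hypothesis~\ref{h1}, there is a constant $C$ such that the following holds for all $L\geq1$ and all unit vectors $e,e'$:
\begin{compactitem}
\item Monotonicity: If $e'\in\mathcal{C}_L(e)$, then $Q^*(e')\geq Q^*(e)-CL^{-\gamma}$ and $Q_*(e')\leq Q_*(e)+CL^{-\gamma}$.
\item Dependence on signs: If $\sign(k\cdot e)=\sign(k\cdot e')\in\{-1,0,1\}$ for all $k\in\Z^d$ with $|k|\leq L$, then
\[
|Q^*(e)-Q^*(e')|+|Q_*(e)-Q_*(e')|\leq CL^{-\gamma}.
\]
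\end{compactitem}
\end{thm}

The condition on the signs cannot be replaced by smallness of $|e-e'|$, since jumps do occur \cite{Feldman}. The next result lists some consequences of Theorem~\ref{t1}.

\begin{cor}\label{c1}
Under Hypothesis~\ref{h1}, the function $Q^*$ has the following properties, and so does $Q_*$.
\begin{compactenum}[(i)]
\item Directional limits: If $\sign(k\cdot e_n)$ is eventually constant for each $k\in\Z^d$, then $Q^*(e_n)$ converges, and the limit depends only on the eventual signs. In particular, $\lim_{t\searrow0}Q^*(e(t))$ exists for each arc $e(t)$ of unit vectors that is analytic at $t=0$.
\item Size of jumps: If $k\cdot e\neq0$ for $0<|k|\leq L$, then $Q^*$ oscillates by at most $CL^{-\gamma}$ near $e$. Hence, for $0<\eta<1$, the directions at which the oscillation exceeds $\eta$ lie on at most $C\eta^{-d/\gamma}$ great spheres.
\item Relative continuity: For each $e$, the restriction of $Q^*$ to $\{e':\ k\cdot e'=0 \mbox{ for all } k\in\Z^d\cap e^\perp\}$ is continuous at $e$.
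\item H\"older estimate: If $|k\cdot e|\geq a|k|^{-\nu}$ for some $a,\nu>0$ and all $k\in\Z^d\setminus\{0\}$, then $|Q^*(e)-Q^*(e')|\leq C(|e-e'|/a)^{\gamma/(\nu+1)}$ for all $e'$.
\end{compactenum}
\end{cor}


\subsection{Curved fronts}

Theorem~\ref{t1} is the linear case of the following result, in which the front is a level set of a function $S$.

\begin{thm}\label{t2}
Under Hypothesis~\ref{h1}, there are constants $C$ and $L_0$ with the following property. Let $L\geq L_0$, let $e$ be a unit vector, let $D\subset\R^d$ be open, and assume that $S\in C^2(\R^d)$ satisfies
\begin{equation}\label{e:S}
\nabla S(x)\in\mathcal{C}_L(e), \qquad |\nabla S(x)-e|\leq\frac{2\sqrt{d}}{L} \qquad\mbox{for all } x\in\R^d.
\end{equation}
\begin{compactitem}
\item Supersolutions: If $-1/L\leq\Delta S\leq0$ in $D$ and $0<\beta\leq Q^*(e)-CL^{-\gamma}$, then (\ref{e:fbp}) has a supersolution $u$ in $D$ with
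\begin{equation}\label{e:sandwich}
\beta(S-C)_+\leq u\leq\beta(S+C)_+.
\end{equation}
\item Subsolutions: If $0\leq\Delta S\leq1/L$ in $D$ and $\beta\geq Q_*(e)+CL^{-\gamma}$, then (\ref{e:fbp}) has a subsolution in $D$ that satisfies (\ref{e:sandwich}).
\end{compactitem}
\end{thm}

We apply this result to the \textit{$\varepsilon$-problem}, which is (\ref{e:fbp}) with $Q(x)$ replaced by $Q(x/\varepsilon)$. We call a continuous function $u^\varepsilon\geq0$ \textit{advancing} in $D$ if, for each ball $B$ with $\bar{B}\subset D$, every supersolution of the $\varepsilon$-problem near $\bar{B}$ that lies above $u^\varepsilon$ near $\partial B$ lies above $u^\varepsilon$ in $B$. We call $u^\varepsilon$ \textit{receding} if the analogous statement holds for subsolutions that lie below $u^\varepsilon$. The least supersolution of a Dirichlet problem is advancing, and the greatest subsolution is receding.

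\begin{thm}\label{t3}
Assume Hypothesis~\ref{h1}, and let $C$ and $L_0$ be as in Theorem~\ref{t2}. Suppose that $u^\varepsilon\to u$ locally uniformly in $D$ along a sequence $\varepsilon\to0$. Let $x_0\in D\cap\partial\{u>0\}$, and let $\varphi$ be a test function with $\varphi(x_0)=0$ and $\nabla\varphi(x_0)=\beta e$, where $\beta>0$ and $|e|=1$. Assume that $k\cdot e\neq0$ for $0<|k|\leq L$, where $L\geq L_0$.
\begin{compactitem}
\item Advancing limits: If the $u^\varepsilon$ are advancing and $\varphi_+\geq u$ near $x_0$, then $\beta\geq Q^*(e)-CL^{-\gamma}$.
\item Receding limits: If the $u^\varepsilon$ are receding and $\varphi\leq u$ near $x_0$, then $\beta\leq Q_*(e)+CL^{-\gamma}$.
\end{compactitem}
\end{thm}

The slopes of all limits of solutions are known to lie in the pinning interval in the viscosity sense \cite{Feldman}. Theorem~\ref{t3} shows that extremal solutions select its endpoints, up to the stated error.


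\section{Proofs of the main results}\label{s:proofs}

Most of the work goes into Theorem~\ref{t2}. In \S\ref{s:thick}, we extend a plane-like barrier slightly below zero, so that it can tolerate small additive perturbations. In \S\ref{s:hull}, we arrange its lattice translates in a monotone family whose transition layer has bounded width. We extract finitely many pieces from this family and place them along the new front in \S\ref{s:place}, and glue them in \S\ref{s:glue}. The remaining results are deduced in \S\ref{s:rest}.

We fix the unit vector $e$ and use a parameter $r>0$, which is always assumed to be smaller than a suitable constant $c$. We set
\begin{equation}\label{e:par}
\tau:=\frac{r^2}{2d},\qquad \delta:=\frac{Q_{\min}\tau}{8},\qquad H:=\frac1r,\qquad \lambda:=\frac{\delta}{8dH^2}.
\end{equation}


\subsection{Thick barriers}\label{s:thick}

We first record two elementary facts.

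\begin{lem}\label{l:cone}
Let $v$ be continuous on $\bar{B}_\rho(x_0)$, and let $q>0$.
\begin{compactenum}[(i)]
\item If $|\nabla\varphi(x)|\geq q$ whenever $\varphi$ touches $v$ from above at a point $x\in B_\rho(x_0)$ with $v(x)\geq v(x_0)$, then $\max_{\bar{B}_\rho(x_0)}v\geq v(x_0)+q\rho$.
\item If $|\nabla\varphi(x)|\leq q$ whenever $\varphi$ touches $v$ from below at a point $x\in B_\rho(x_0)$, then $v$ is $q$-Lipschitz.
\end{compactenum}
\end{lem}

\begin{proof}
If (i) fails, then $\max v<v(x_0)+q'\rho$ for some $q'\in(0,q)$. For small $\mu>0$, the function $v(x)-q'(\sqrt{|x-x_0|^2+\mu^2}-\mu)$ then attains its maximum at an interior point with $v(x)\geq v(x_0)$. This gives a test function whose gradient is shorter than $q$, a contradiction.

For (ii), take $q'>q$ and a ball $\bar{B}_{2\sigma}(x_1)\subset B_\rho(x_0)$. Choose a smooth convex function $\psi$ with $\psi(t)=q't$ on $[0,\sigma]$ and $\psi(2\sigma)>\max v-\min v$. The minimum of $v+\psi(|\cdot-x_1|)$ over $\bar{B}_{2\sigma}(x_1)$ is attained in the interior, and by assumption it can only be attained at $x_1$. Hence $v(x_1)\leq v(x)+q'|x-x_1|$ on $B_\sigma(x_1)$, and the claim follows.
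\end{proof}

Next, we show that barriers may be assumed to be Lipschitz continuous. Let $M:=2Q_{\max}$.

\begin{lem}\label{l:lip}
If there is a plane-like supersolution with direction $e$ and slope $\alpha\leq Q_{\max}$, then there is one that is $M$-Lipschitz. The same holds for subsolutions.
\end{lem}

\begin{proof}
For a supersolution $u$, let $\tilde{u}(x):=\min_y[u(y)+M|x-y|]$. This function is $M$-Lipschitz and plane-like, and $0\leq\tilde{u}\leq u$. Let $\varphi$ touch $\tilde{u}$ from below at $x$, and let $y$ be a minimizer. If $\tilde{u}(x)=0$, then $y=x$, so $\varphi$ touches $u$ and $|\nabla\varphi(x)|\leq Q(x)$. Now let $\tilde{u}(x)>0$. The function $\varphi(\cdot+x-y)-M|x-y|$ touches $u$ from below at $y$. If $u(y)=0$, then $y\neq x$ and hence $|\nabla\varphi(x)|=M>Q(y)$, which is impossible. Thus $u(y)>0$ and $\Delta\varphi(x)\leq0$.

For a subsolution $u$, let $\tilde{u}(x):=\max_y[u(y)-M|x-y|]$. Again, this function is $M$-Lipschitz and plane-like, and $\tilde{u}\geq u$. If $\tilde{u}(x)>0$, then $u(y)>0$ at each maximizer $y$, and translating test functions shows that $\tilde{u}$ is subharmonic in $\{\tilde{u}>0\}$. Let $x\in\partial\{\tilde{u}>0\}$, and let $\varphi$ be an admissible test function at $x$. Taking a limit of maximizers along points in $\{\tilde{u}>0\}$, we find $y\in\overline{\{u>0\}}$ with $u(y)=M|x-y|$. If $y=x$, then $\varphi$ is admissible for $u$. If $y\neq x$, then $\varphi_+\geq M(|x-y|-|\cdot-y|)$ near $x$, so that $|\nabla\varphi(x)|\geq M$. In both cases, $|\nabla\varphi(x)|\geq Q(x)$.
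\end{proof}

Let $\Lambda:=4Q_{\max}+2$, and let $C_0$ be a constant that is fixed in the next proof. A $\Lambda$-Lipschitz function $v:\R^d\to[-2\delta,\infty)$ is called a \textit{thick supersolution} if each $\varphi$ that touches $v$ from below at a point $x$ satisfies
\[
\Delta\varphi(x)\leq0 \quad\mbox{if } v(x)>-2\delta, \qquad\qquad |\nabla\varphi(x)|\leq Q(x)+C_0r \quad\mbox{if } -2\delta<v(x)<0.
\]
It is called a \textit{thick subsolution} if each $\varphi$ that touches $v$ from above at a point $x$ satisfies
\[
\Delta\varphi(x)\geq0 \quad\mbox{if } v(x)>-2\delta, \qquad\qquad |\nabla\varphi(x)|\geq Q(x)-C_0r \quad\mbox{if } -2\delta<v(x)<0.
\]
Both classes are invariant under lattice translations. Since the conditions on $v(x)$ are open, the usual stability arguments \cite[\S4 and \S6]{CIL} show that both are closed under locally uniform limits, that the first is closed under infima, and that the second is closed under suprema that are finite.

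\begin{lem}\label{l:thick}
If there is a plane-like supersolution (subsolution) with direction $e$ and slope $\alpha\in[Q_{\min},Q_{\max}]$, then there is a thick supersolution (subsolution) $v$ such that $v-\alpha(e\cdot x)_+$ is bounded and $v(x)=-2\delta$ whenever $e\cdot x$ is sufficiently negative.
\end{lem}

\begin{proof}
By Lemma~\ref{l:lip}, we may assume that the given barrier $u$ is $M$-Lipschitz. Let
\[
h(t):=(t-r)-\frac{d}{r}(t-r)^2 \qquad\mbox{for } |t-r|\leq\tau,
\]
and extend $h$ continuously by constants to $[0,\infty)$. For $|t-r|<\tau$, we have
\[
|h'(t)-1|\leq r, \qquad h''(t)+\frac{d-1}{t}h'(t)<0,
\]
and we also have $|h(r\pm\tau)|\geq\tau/2$.

\textit{Supersolutions.} Let $Z:=\{u=0\}$ and $q:=Q+r$, and define
\[
v(x):=\min_{\bar{B}_r(x)}u+\max\Big\{-2\delta,\ \inf_{y\in Z}q(y)\min\{h(|x-y|),0\}\Big\}.
\]
The first term is positive precisely when $\dist(x,Z)>r$, and the second is negative precisely when $\dist(x,Z)<r$. The function $v$ is $\Lambda$-Lipschitz, equals $-2\delta$ on $Z$, and differs from $u$ by a bounded amount. Let $\varphi$ touch $v$ from below at $x$.

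If $v(x)>0$, then a translate of $\varphi$ touches $u$ from below at a point where $u>0$, so $\Delta\varphi(x)\leq0$.

If $-2\delta<v(x)<0$, then the infimum is attained at a point $y$ with $r-\tau<|x-y|<r$, and $\varphi$ touches $q(y)h(|\cdot-y|)$ from below at $x$. Hence $\Delta\varphi(x)\leq0$ and $|\nabla\varphi(x)|\leq(Q(y)+r)(1+r)\leq Q(x)+C_0r$.

If $v(x)=0$, pick $y\in Z$ with $|x-y|=r$. Near $x$, we have $\varphi\leq q(y)h(|\cdot-y|)$ in $B_r(y)$, so $|\nabla\varphi(x)|\geq q(y)>Q(y)$. On the other hand, $\varphi(\cdot+x-y)$ touches $u$ from below at $y$, so $|\nabla\varphi(x)|\leq Q(y)$. This case therefore does not occur.

\textit{Subsolutions.} Let $\Omega:=\overline{\{u>0\}}$ and $q:=Q-r\geq Q_{\min}/2$, and define
\[
v(x):=\max_{\bar{B}_r(x)}u+\max\Big\{-2\delta,\ -\inf_{y\in\Omega}q(y)\max\{h(|x-y|),0\}\Big\}.
\]
The first term is positive precisely when $\dist(x,\Omega)<r$, and the second is negative precisely when $\dist(x,\Omega)>r$. The function $v$ is $\Lambda$-Lipschitz, equals $-2\delta$ where $\dist(x,\Omega)\geq r+\tau$, and differs from $u$ by a bounded amount. Let $\varphi$ touch $v$ from above at $x$.

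The case $v(x)>0$ follows by translation as before. If $-2\delta<v(x)<0$, then $\varphi$ touches $-q(y)h(|\cdot-y|)$ from above for some $y$ with $r<|x-y|<r+\tau$. Hence $\Delta\varphi(x)\geq0$ and $|\nabla\varphi(x)|\geq(Q(y)-r)(1-r)\geq Q(x)-C_0r$.

If $v(x)=0$, then $\dist(x,\Omega)=r$, and we pick $y\in\partial\{u>0\}$ with $|x-y|=r$. Near $x$, we have $\varphi\geq0$ in $\bar{B}_r(y)$ and $\varphi\geq-q(y)h(|\cdot-y|)$ outside this ball. Thus $\nabla\varphi(x)=b(y-x)/r$ with $0\leq b\leq q(y)$. For $\eta>0$, let
\[
\psi:=\varphi(\cdot+x-y)+\eta(|\cdot-x|^2-r^2).
\]
Then $\psi(y)=0$ and $\psi\geq u$ on $\Omega$ near $y$, so $\psi_+\geq u$ near $y$. However, $0<|\nabla\psi(y)|=b+2\eta r<Q(y)$ for small $\eta$. Again, this case does not occur.
\end{proof}


\subsection{A monotone family of bounded width}\label{s:hull}

The bounds in Lemma~\ref{l:thick} depend on the barrier we started from. We now remove this dependence and introduce a phase variable $s$.

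\begin{lem}\label{l:hull}
Under the assumptions of Lemma~\ref{l:thick}, there is a function $U:\R^d\times\R\to\R$ with the following properties:
\begin{compactenum}[(i)]
\item For each $s$, the function $U(\cdot,s)$ is a thick supersolution (subsolution).
\item $U$ is nondecreasing and left-continuous (right-continuous) in $s$.
\item $U(x+k,s)=U(x,s+k\cdot e)$ for all $k\in\Z^d$.
\item $|U(x,s)-\alpha(e\cdot x+s)_+|\leq C$ everywhere, and $U(x,s)=-2\delta$ when $e\cdot x+s\leq-C$.
\end{compactenum}
\end{lem}

\begin{proof}
Passing to one-sided limits in $s$ preserves all the other properties, so we may ignore one-sided continuity. Let $v$ be as in Lemma~\ref{l:thick}, and write $\zeta:=e\cdot x+s$.

\textit{Supersolutions.} Define
\[
a:=\sup\{e\cdot x:\ v(x)\leq0\}, \qquad U_0(x,s):=\inf\{v(x+k):\ k\in\Z^d,\ k\cdot e\geq s+a\}.
\]
The function $U_0$ is nondecreasing in $s$ and satisfies (i) and (iii). In the half-space $e\cdot x>a$, the function $v-\alpha(e\cdot x-a)$ is bounded and superharmonic with nonnegative boundary values. It is therefore nonnegative, and $U_0\geq\alpha\zeta$ for $\zeta>0$.

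Choose $x_0$ with $v(x_0)\leq0$ and $e\cdot x_0>a-1$. If $\zeta\leq-1-\sqrt{d}$, then a lattice point $k$ nearest to $x_0-x$ satisfies $k\cdot e\geq s+a$, so $U_0\leq\Lambda\sqrt{d}$. Lipschitz continuity gives $U_0\leq\Lambda(2\sqrt{d}+2)$ for $\zeta\leq1$. Choose $C_1$ with $Q_{\min}C_1>\Lambda(2\sqrt{d}+2)$, and set
\[
U:=\min\{U_0,\Phi(\zeta)\}, \qquad
\Phi(\zeta):=\begin{cases}\max\{-2\delta,\,Q_{\min}(\zeta+C_1)\} & \zeta\leq0,\\ Q_{\min}C_1+\alpha\zeta & \zeta\geq0.\end{cases}
\]
Away from $\zeta=0$, the function $\Phi(\zeta)$ satisfies the conditions for a thick supersolution. Near $\zeta=0$, it lies strictly above $U_0$. Hence $U$ satisfies (i), and the other properties are now clear.

\textit{Subsolutions.} Define
\[
a:=\inf\{e\cdot x:\ v(x)>-2\delta\}, \qquad U_0(x,s):=\sup\{v(x+k):\ k\in\Z^d,\ k\cdot e\leq s+a\}.
\]
The nonnegative function $v+2\delta$ is subharmonic in $\R^d$ and vanishes for $e\cdot x\leq a$. The maximum principle in the half-space gives $v+2\delta\leq\alpha(e\cdot x-a)_+$, and thus $U_0\leq\alpha\zeta_+-2\delta$. As before, $U_0$ is nondecreasing in $s$ and satisfies (i) and (iii).

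Let $R:=2+2(\Lambda\sqrt{d}+3)/Q_{\min}$, and let $g$ be the supremum of $v+2\delta$ over the slab $a\leq e\cdot x\leq a+R$. The maximum principle gives $v+2\delta\leq g(e\cdot x-a)/R$ in this slab. For small $\eta>0$, choose $x_0$ with $v(x_0)>-2\delta$ and $e\cdot x_0<a+\eta$, and let $\rho:=\delta/\Lambda$. On $\bar{B}_\rho(x_0)$, we have $v\leq-\delta+\alpha\eta<0$. Lemma~\ref{l:cone}(i) therefore applies with $q=Q_{\min}/2$ and yields
\[
\frac{Q_{\min}\rho}{2}\leq\max_{\bar{B}_\rho(x_0)}(v+2\delta)\leq\frac{g(\rho+\eta)}{R}.
\]
Letting $\eta\to0$, we obtain $g\geq\Lambda\sqrt{d}+3$. Hence there is a point $x_1$ with $e\cdot x_1\leq a+R$ such that $v>1$ on $\bar{B}_{\sqrt{d}}(x_1)$. If $\zeta\geq R+\sqrt{d}$, then a lattice point $k$ nearest to $x_1-x$ satisfies $k\cdot e\leq s+a$, so $U_0>1$. We set
\[
U:=\max\{U_0,\ \alpha(\zeta-R-\sqrt{d}-1)\}.
\]
For $\zeta\leq R+\sqrt{d}$, the affine function is at most $-\alpha<-2\delta$. It can therefore exceed $U_0$ only where its value is larger than one, and no gradient condition is required there. Hence $U$ has all the stated properties.
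\end{proof}


\subsection{Placing finitely many pieces along the front}\label{s:place}

Let $U$ be as in Lemma~\ref{l:hull}. Although $U$ may jump as a function of $s$, monotonicity allows us to round $s$ to a finite set at a small cost.

\begin{lem}\label{l:net}
There are a set $T\subset[-2H,2H]$ with at most $Cr^{-(4d+5)}$ elements and a map $s\mapsto[s]$ from $[-2H,2H]$ to $T$ such that
\begin{equation}\label{e:round}
|U(x,[s])-U(x,s)|\leq\frac{\lambda}{2} \qquad\mbox{for } |x|\leq\sqrt{d}.
\end{equation}
Furthermore, $s\leq[s]\leq s+1$ for supersolutions, and $s-1\leq[s]\leq s$ for subsolutions.
\end{lem}

\begin{proof}
The function $F(s):=\int_{B_{\sqrt{d}+1}}U(x,s)\,dx$ is nondecreasing, and it increases by at most $CH$ on $[-2H,2H]$. Since $U$ is monotone in $s$ and $\Lambda$-Lipschitz in $x$, there is a number $\vartheta=c\lambda^{d+1}$ such that $|F(s)-F(s')|\leq\vartheta$ implies $|U(x,s)-U(x,s')|\leq\lambda/2$ for $|x|\leq\sqrt{d}$.

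For supersolutions, $F$ is left-continuous. Starting from $t_0:=2H$, define
\[
t_{j+1}:=\max\big\{-2H,\ t_j-1,\ \inf\{s:\ F(s)\geq F(t_j)-\vartheta\}\big\}
\]
until $-2H$ is reached. Left-continuity shows that $t_{j+1}<t_j$, and that each step except possibly the last decreases either $t_j$ by one or $F(t_j)$ by at least $\vartheta$. The number of steps is therefore at most $CH/\vartheta\leq Cr^{-(4d+5)}$, where we used $\lambda=cr^4$. We let $T$ be the set of all $t_j$, and let $[s]$ be the smallest element of $T$ that is not less than $s$. For subsolutions, we start from $-2H$, move upwards using right-continuity, and round down.
\end{proof}

Given $L$, we now choose $r:=(C_2/L)^\gamma$, where $C_2$ is so large that
\begin{equation}\label{e:L}
4d\,|T|\leq L.
\end{equation}
We take $L_0$ so large that, for $L\geq L_0$, the number $r$ is as small as required and
\begin{equation}\label{e:L0}
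\frac1L\leq\frac{1}{10H}, \qquad \frac{2\sqrt{d}}{L}\leq\frac{1}{10}.
\end{equation}

Let $S$ satisfy (\ref{e:S}). A \textit{piece} is a pair $(z,t)\in\Z^d\times T$, and it represents the function $U(\cdot-z,t)$ on $\bar{B}_{\sqrt{d}}(z)$. The \textit{seeds} are the pieces $(z,[S(z)])$ with $|S(z)|\leq2H$. The \textit{successors} of $(z,t)$ are the pieces
\[
(z+k,[t+k\cdot e]) \qquad\mbox{with}\quad k\in\Z^d,\quad |k|\leq2\sqrt{d},\quad |t+k\cdot e|\leq2H.
\]
Let $\mathcal{P}$ be the smallest set of pieces that contains the seeds and is closed under taking successors. The next lemma is the central step: however many successors we take, the pieces cannot drift across the front. It is the only place where the condition $\nabla S\in\mathcal{C}_L(e)$ is used.

\begin{lem}\label{l:drift}
Each $(z,t)\in\mathcal{P}$ satisfies $t\geq S(z)-1$ in the case of supersolutions, and $t\leq S(z)+1$ in the case of subsolutions.
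\end{lem}

\begin{proof}
Consider supersolutions. Choose a chain of successors $(z_j,s_j)$, $0\leq j\leq n$, that leads from a seed to $(z,t)$, and let $k_j:=z_j-z_{j-1}$. Since we round up, we have
\begin{equation}\label{e:step}
S(z_0)\leq s_0, \qquad k_j\cdot e\leq s_j-s_{j-1}.
\end{equation}
We regard $s_0,\ldots,s_n$ as a walk on $T$ whose steps carry the labels $k_j$. Removing simple loops one at a time, we split its steps into simple loops and one simple path from $s_0$ to $t$. Each of these has at most $|T|$ steps. Adding up the labels in each of them, we obtain
\[
z-z_0=\pi+\sum_l\kappa_l, \qquad |\pi|,|\kappa_l|\leq2\sqrt{d}\,|T|\leq L,
\]
where $\pi$ belongs to the path and the $\kappa_l$ belong to the loops. Summing (\ref{e:step}) gives $\pi\cdot e\leq t-s_0$ and $\kappa_l\cdot e\leq0$.

Since $\nabla S\in\mathcal{C}_L(e)$, we have $\kappa_l\cdot\nabla S\leq0$ everywhere, and thus $S(y+\kappa_l)\leq S(y)$ for all $y$. Using (\ref{e:S}) and (\ref{e:L}), we conclude that
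\[
S(z)\leq S(z_0+\pi)\leq S(z_0)+\pi\cdot e+\frac{2\sqrt{d}\,|\pi|}{L}\leq s_0+(t-s_0)+1=t+1.
\]
For subsolutions, the inequalities in (\ref{e:step}) are reversed. Then $\kappa_l\cdot e\geq0$, and the same argument gives $S(z)\geq S(z_0+\pi)\geq t-1$.
\end{proof}


\subsection{Gluing the pieces}\label{s:glue}

We now prove Theorem~\ref{t2}, starting with supersolutions. Choose a plane-like supersolution with direction $e$ and slope $\alpha\in[Q_{\min},Q_{\max}]$ such that $\alpha\geq Q^*(e)-r$, and construct $U$ and $\mathcal{P}$ as above. On the set $\Sigma:=\{|S|\leq H\}$, define
\begin{equation}\label{e:w}
w(x):=\min\left\{U(x-z,t)+\lambda|x-z|^2:\ (z,t)\in\mathcal{P},\ |x-z|\leq\sqrt{d}\right\}.
\end{equation}
The minimum is taken over a finite set, which contains a seed. We call a piece \textit{active} at $x$ if it attains the minimum.

\textit{Step 1: Bounds.} The seed at a lattice point nearest to $x$ bounds $w(x)$ from above. By Lemma~\ref{l:drift}, each piece in (\ref{e:w}) satisfies $U(x-z,t)\geq U(x-z,S(z)-1)$, which bounds $w(x)$ from below. Since $|\nabla S|\leq2$, Lemma~\ref{l:hull}(iv) gives
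\begin{equation}\label{e:wbound}
|w-\alpha S_+|\leq C \quad\mbox{in }\Sigma, \qquad\qquad |w+2\delta|\leq\lambda d \quad\mbox{in } \Sigma\cap\{S\leq-C\}.
\end{equation}

\textit{Step 2: No piece is active near the boundary of its ball.} Let $(z,t)$ be active at $x$. Let $z'$ be a lattice point nearest to $x$, and set $k:=z'-z$. Then $|x-z'|^2\leq d/4$ and $|k|\leq2\sqrt{d}$, and Lemma~\ref{l:hull}(iii) gives $U(x-z,t)=U(x-z',t+k\cdot e)$. We claim that there is a piece $(z',t')\in\mathcal{P}$ with
\begin{equation}\label{e:compete}
U(x-z',t')\leq U(x-z,t)+\frac{\lambda}{2}.
\end{equation}
If $|t+k\cdot e|\leq2H$, then the successor of $(z,t)$ at $z'$ has this property by (\ref{e:round}). If $t+k\cdot e>2H$, then $U(x-z,t)\geq2\alpha H-C$, and we can use the seed at $z'$, whose value is at most $\alpha H+C$. The case $t+k\cdot e<-2H$ is excluded by Lemma~\ref{l:drift}. This proves the claim.

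Since $(z,t)$ is active, (\ref{e:compete}) implies
\[
|x-z|^2\leq\frac12+\frac{d}{4}\leq\frac{d}{2}.
\]
Consequently, $w$ is locally the minimum of a fixed finite family of continuous functions, and is therefore continuous. Moreover, if $(z,t)$ is active at $x$, then $w\leq U(\cdot-z,t)+\lambda|\cdot-z|^2$ near $x$.

\textit{Step 3: Correcting the Laplacian.} Define
\[
V:=w+\delta-2d\lambda S^2 \qquad\mbox{on }\Sigma.
\]
By (\ref{e:S}) and (\ref{e:L0}), we have $\Delta(S^2)=2|\nabla S|^2+2S\Delta S\geq1$ in $\Sigma\cap D$. Suppose that $\varphi$ touches $V$ from below at a point $x\in D$ with $|S(x)|<H$. Let $(z,t)$ be active at $x$, and set $f:=U(\cdot-z,t)$. By Step~2, the function
\[
\varphi-\delta+2d\lambda S^2-\lambda|\cdot-z|^2
\]
touches the thick supersolution $f$ from below at $x$. Its Laplacian is at least $\Delta\varphi(x)$, and its gradient differs from $\nabla\varphi(x)$ by at most $C\lambda H\leq Cr$. The choice (\ref{e:par}) also gives $|V(x)-\delta-f(x)|\leq\delta/4$. Hence $V(x)>-\delta/2$ implies $f(x)>-2\delta$, and $V(x)<\delta/2$ implies $f(x)<0$. We conclude that
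\begin{equation}\label{e:V}
\Delta\varphi(x)\leq0 \quad\mbox{if } V(x)>-\frac{\delta}{2}, \qquad\qquad
|\nabla\varphi(x)|\leq Q(x)+Cr \quad\mbox{if } |V(x)|<\frac{\delta}{2}.
\end{equation}
In particular, $V_+$ is superharmonic where it is positive. If $V(x)=0$, then Lemma~\ref{l:cone}(ii) shows that $V_+(y)\leq(Q(x)+Cr+o(1))|y-x|$ as $y\to x$. Each test function that touches $V_+$ from below at a zero $x$ therefore satisfies $|\nabla\varphi(x)|\leq Q(x)+Cr$. Thus $V_+$ is a supersolution in $D\cap\{|S|<H\}$ for the coefficient $(1+C_3r)Q$.

\textit{Step 4: Matching to the far field.} By (\ref{e:wbound}), we have $V<0$ in $\Sigma\cap\{S\leq-C\}$, and $|V-\alpha S_+|\leq C_4-1$ in $\Sigma$ for some $C_4$. Let
\[
\beta_1:=\alpha-4C_4r, \qquad \ell:=\frac{\alpha H}{2}+C_4+\beta_1\Big(S-\frac{H}{2}\Big).
\]
Then $\ell>V$ on $\{S=H/2\}$ and $\ell<V$ on $\{S=H\}$. Both functions are positive in between, and $\ell$ is superharmonic in $D$ because $\Delta S\leq0$. Hence
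\[
\hat{u}:=\begin{cases}
0 & S\leq-H,\\
V_+ & -H\leq S\leq H/2,\\
\min\{V,\ell\} & H/2\leq S\leq H,\\
\ell & S\geq H
\end{cases}
\]
is a supersolution in $D$ for the coefficient $(1+C_3r)Q$. It vanishes for $S\leq-C$. Since $|\alpha-\beta_1|H=4C_4$, it also satisfies $|\hat{u}-\beta_1S_+|\leq C$. As $\beta_1\geq Q_{\min}/2$, the function $u:=(\beta/\beta_1)\hat{u}$ satisfies (\ref{e:sandwich}). It is a supersolution of (\ref{e:fbp}) whenever $0<\beta\leq\beta_1/(1+C_3r)$, and
\[
\frac{\beta_1}{1+C_3r}\geq Q^*(e)-Cr\geq Q^*(e)-CL^{-\gamma}.
\]
This proves the first part of Theorem~\ref{t2}.

\textit{Step 5: Subsolutions.} We start from a plane-like subsolution with slope $\alpha\leq Q_*(e)+r$ and define
\[
w(x):=\max\left\{U(x-z,t)-\lambda|x-z|^2:\ (z,t)\in\mathcal{P},\ |x-z|\leq\sqrt{d}\right\}, \qquad V:=w+\delta+2d\lambda S^2.
\]
The seeds now bound $w$ from below, and Lemma~\ref{l:drift} bounds it from above, so (\ref{e:wbound}) holds again. In Step~2, we need a piece with $U(x-z',t')\geq U(x-z,t)-\lambda/2$. If $|t+k\cdot e|\leq2H$, we take the successor. If $t+k\cdot e<-2H$, then $U(x-z,t)=-2\delta$, and we take the seed. The remaining case is excluded by Lemma~\ref{l:drift}.

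Step~3 then shows that each $\varphi$ that touches $V$ from above at $x$ satisfies $\Delta\varphi(x)\geq0$ if $V(x)>-\delta/2$, and $|\nabla\varphi(x)|\geq Q(x)-Cr$ if $|V(x)|<\delta/2$. To check the free boundary condition, suppose that $V(x)=\varphi(x)=0$ and $\varphi_+\geq V_+$ near $x$. Lemma~\ref{l:cone}(i) gives
\[
(Q(x)-Cr-o(1))\rho\leq\max_{\bar{B}_\rho(x)}V\leq(|\nabla\varphi(x)|+o(1))\rho \qquad\mbox{as }\rho\to0.
\]
Hence $V_+$ is a subsolution for the coefficient $(1-C_3r)Q$. In Step~4, we replace $C_4$ by $-C_4$ in the definitions of $\beta_1$ and $\ell$, and the minimum by a maximum. The function $\ell$ is subharmonic in $D$ because $\Delta S\geq0$. Thus $(\beta/\beta_1)\hat{u}$ is a subsolution of (\ref{e:fbp}) whenever $\beta\geq\beta_1/(1-C_3r)$, and this threshold is at most $Q_*(e)+CL^{-\gamma}$. Theorem~\ref{t2} is proved. \qed


\subsection{Directional limits and extremal solutions}\label{s:rest}

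\begin{proof}[Proof of Theorem~\ref{t1}]
Enlarging $C$ if necessary, we may assume that $L\geq L_0$. Let $e'\in\mathcal{C}_L(e)$ be a unit vector with $e'\neq e$. The point $x:=\frac{L}{2}\frac{e-e'}{|e-e'|}$ satisfies
\[
x\cdot e=-x\cdot e'=\frac{L|e-e'|}{4}.
\]
If $|e-e'|>2\sqrt{d}/L$, then a lattice point $k$ nearest to $x$ would satisfy $|k|\leq L$ and $k\cdot e>0>k\cdot e'$, which is impossible. Hence $S(x):=e'\cdot x$ satisfies (\ref{e:S}).

Theorem~\ref{t2} with $D=\R^d$ now provides plane-like supersolutions with direction $e'$ for all positive slopes up to $Q^*(e)-CL^{-\gamma}$, and plane-like subsolutions for all slopes from $Q_*(e)+CL^{-\gamma}$ on. This proves monotonicity; the corresponding inequality is trivial if one of these two numbers lies outside $[Q_{\min},Q_{\max}]$. If $e$ and $e'$ have the same signs for $|k|\leq L$, then $e'\in\mathcal{C}_L(e)$ and $e\in\mathcal{C}_L(e')$, and the second statement follows.
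\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
In (i), Theorem~\ref{t1} shows that $Q^*(e_n)$ is a Cauchy sequence. Interlacing two sequences with the same eventual signs shows that they have the same limit. For an analytic arc, each function $k\cdot e(t)$ has constant sign for small $t>0$.

In (ii), the signs of $k\cdot e'$ for $|k|\leq L$ agree with those of $k\cdot e$ for all $e'$ near $e$. The count follows by taking $L=(C/\eta)^{1/\gamma}$. In (iii), the same agreement holds for each fixed $L$ and all $e'$ in the given set that are sufficiently close to $e$. In (iv), it holds whenever $|e-e'|<aL^{-\nu-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
\textit{Advancing limits.} We first locate the zero set of $u^\varepsilon$. Suppose that $u=0$ on $\bar{B}_{3\sigma}(y)\subset D$. The function
\[
\frac{Q_{\min}\sigma}{d}\left(1-\frac{\sigma^d}{|x-y|^d}\right)_+
\]
is a supersolution of each $\varepsilon$-problem, and it exceeds $u^\varepsilon$ near $\partial B_{2\sigma}(y)$ for small $\varepsilon$. Hence $u^\varepsilon=0$ in $B_\sigma(y)$. It follows that $u^\varepsilon$ vanishes on any given compact subset of $D\setminus\overline{\{u>0\}}$ for small $\varepsilon$.

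Suppose now that $\beta<Q^*(e)-CL^{-\gamma}$. Choose $\eta>0$ so that $\tilde{\beta}:=(1+\eta)\beta$ satisfies the same inequality, and let
\[
\psi:=(1+\eta)\varphi-K\varphi^2+|x-x_0|^2,
\]
where $K$ is so large that $\Delta\psi(x_0)<0$. For small $\rho>0$, we have $\Delta\psi<0$ on $\bar{B}_{2\rho}(x_0)$ and
\begin{equation}\label{e:strict}
\psi\geq u+|x-x_0|^2 \qquad\mbox{on } \bar{B}_{2\rho}(x_0)\cap\overline{\{u>0\}}.
\end{equation}
Cutting off the nonlinear part of $\psi$ outside $B_{2\rho}(x_0)$, we may assume that $\psi\in C^2(\R^d)$ and that $\sup|\nabla\psi-\tilde{\beta}e|\to0$ as $\rho\to0$. Our assumption on $e$ implies that $\mathcal{C}_L(e)$ is a neighborhood of $e$. We can therefore fix $\rho$ so small that, with $\mu:=\rho^2/8$, the function
\[
S(x):=\frac{\psi(\varepsilon x)-\mu}{\varepsilon\tilde{\beta}}
\]
satisfies (\ref{e:S}). For small $\varepsilon$, it also satisfies $-1/L\leq\Delta S\leq0$ in $\varepsilon^{-1}B_{2\rho}(x_0)$. Rescaling the supersolutions from Theorem~\ref{t2}, we obtain supersolutions $v^\varepsilon$ of the $\varepsilon$-problem in $B_{2\rho}(x_0)$ that converge uniformly to $(\psi-\mu)_+$.

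Consider the annulus $\rho/2\leq|x-x_0|\leq3\rho/2$. By (\ref{e:strict}), we have $\psi-\mu>u+\mu/2$ on a relatively open subset of the annulus that contains its intersection with $\overline{\{u>0\}}$. On the rest of the annulus, $u^\varepsilon$ vanishes for small $\varepsilon$. Hence $v^\varepsilon\geq u^\varepsilon$ on the annulus for small $\varepsilon$, and therefore also in $B_\rho(x_0)$. In the limit, $u\leq(\psi-\mu)_+$ vanishes near $x_0$, which contradicts $x_0\in\partial\{u>0\}$.

\textit{Receding limits.} Suppose that $\tilde{\beta}:=(1-\eta)\beta>Q_*(e)+CL^{-\gamma}$ for some $\eta\in(0,1)$. Let
\[
\psi:=(1-\eta)\varphi+K\varphi^2-|x-x_0|^2,
\]
where $K$ is so large that $\Delta\psi(x_0)>0$. Near $x_0$, we have $\psi\leq\varphi_+-|x-x_0|^2\leq u-|x-x_0|^2$. As above, Theorem~\ref{t2} provides subsolutions $v^\varepsilon$ in $B_{2\rho}(x_0)$ with
\[
(\psi+\mu-C\tilde{\beta}\varepsilon)_+\leq v^\varepsilon\leq(\psi+\mu+C\tilde{\beta}\varepsilon)_+.
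\]
On the annulus, $\psi+\mu\leq u-\mu$, so $v^\varepsilon\leq u^\varepsilon$ there for small $\varepsilon$. The same inequality then holds in $B_\rho(x_0)$. This gives $u(x_0)\geq\mu>0$, a contradiction.
\end{proof}


\section{Discussion}\label{s:discussion}

Each direction $e$ orders the lattice $\Z^d$, possibly with ties, through the values $k\cdot e$. We showed that the pinning interval of (\ref{e:fbp}) depends H\"older continuously on this ordering, where two orderings are close if they agree on a large ball. From this point of view, jumps at resonant directions arise because the ordering itself does not depend continuously on $e$. In the plane, the ties at a rational direction can be broken in two ways, which correspond to the two one-sided limits found in \cite{Feldman}. In higher dimensions, there can be infinitely many ways to break the ties, and Corollary~\ref{c1} assigns a limit to each of them.

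The exponent $\gamma$ is unlikely to be optimal. Most of the loss occurs in Lemma~\ref{l:net}, where we pass from an integral bound to a pointwise bound using only Lipschitz continuity. For comparison, in the lattice model of \cite{FS}, a resonance $k$ contributes at most $C|k|^{-d}\log(2+|k|)$ to the logarithm of the effective Hamiltonian.

Our results bound the jumps from above, but they do not decide at which resonant directions a given medium has a jump. Theorem~\ref{t2} also does not cover fronts whose normals cross from one cell into another. Such fronts require pieces taken from different monotone families, and we have not shown that these can be matched in general. For this reason, Theorem~\ref{t3} gives no information at normals with very short resonances, and it does not by itself imply that the full family of advancing or receding solutions converges.


\end{document}
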